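\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\covol}{\textnormal{covol}}
\newcommand{\vol}{\textnormal{vol}}
\newcommand{\cni}{\textnormal{cni}}
\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\Ker}{\textnormal{Ker}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Limits of lattices and systolic growth]{Limits of lattices, systolic growth, and gradings on Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cornulier's theorem that a lattice in a simply connected nilpotent Lie group has systolic growth equivalent to its word growth exactly when the Lie algebra is Carnot. The hard implication is obtained by running Chabauty's compactness argument with a varying group law.

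We also reprove, without algebraic groups, the two results that accompany this theorem: the descent of non-negative gradings along field extensions, and the description of the cohopfian properties of lattices.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to simplify the proof of the main theorem of \cite{Cor1} on the systolic growth of nilpotent groups (Theorem \ref{main} below). That paper has two other principal results, on gradings and on cohopfian groups, and we give short proofs of these as well. No statement of \cite{Cor1} is assumed. From the theory of nilpotent groups we use only Malcev's basic theorems on lattices and Guivarc'h's estimate of the word length; they are stated in \S\ref{malcev} and \S\ref{dilations}.

\subsection{Systolic growth and cohopfian properties}

Let $H$ be a locally compact group with a Haar measure (counting measure if $H$ is discrete) and the word length $|\cdot|$ of a compact symmetric generating set. The {\em systole} of a subgroup $\Lambda$ is the infimum of $|x|$ over $x\in\Lambda\smallsetminus\{1\}$. Its {\em normal systole} is the infimum of $|hxh^{-1}|$ over the same $x$ and all $h\in H$. The {\em systolic growth} $\sigma_H(r)$, which goes back to Gromov \cite{Gro}, is the infimum of the covolumes of the lattices of $H$ with systole $\ge r$. Using the normal systole instead gives the {\em normal systolic growth} $\sigma^\lhd_H\ge\sigma_H$. We write $f\preceq g$ if $f(r)\le Cg(Cr)+C$ for some $C$ and all large $r$, and $f\simeq g$ if $f\preceq g\preceq f$.

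A group $\Gamma$ is {\em non-cohopfian} if some injective endomorphism $\phi$ is not onto, and {\em dis-cohopfian} if some injective endomorphism $\phi$ satisfies $\bigcap_n\phi^n(\Gamma)=\{1\}$. It is {\em weakly dis-cohopfian} if some descending sequence of subgroups isomorphic to $\Gamma$ has trivial intersection.

\subsection{Gradings on Lie algebras}

All fields have characteristic zero and all Lie algebras are finite-dimensional. By a {\em grading} we always mean a decomposition $\g=\bigoplus_{i\in\N}\g_i$, where $\N=\{0,1,\dots\}$, with $[\g_i,\g_j]\subset\g_{i+j}$. A Lie algebra is {\em Carnot} if it is generated by $\g_1$ for some grading. It is {\em contractable} if $\g_0=0$ for some grading, and {\em semi-contractable} if $\g_0\neq\g$ for some grading. Let $u(\g)$ be the least dimension of $\g_0$, and $\cni^+(\g)$ the intersection of the subalgebras $\g_0$, as the grading varies.

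\begin{thm}[{\cite[Th.\ 1.4 and 1.7]{Cor1}}; see \S\ref{sgrad}]\label{descent}
Let $\g$ be a Lie algebra over $K$, let $L$ be an extension of $K$, and put $\g_L=L\ot_K\g$. Then $\g$ is Carnot (resp.\ contractable, resp.\ semi-contractable) if and only if $\g_L$ is. Moreover $u(\g_L)=u(\g)$ and $\cni^+(\g_L)=L\ot_K\cni^+(\g)$.
\end{thm}

The Carnot case is linear algebra, and we keep Cornulier's argument for it. For the other assertions, \cite{Cor1} uses maximal tori and Levi factors defined over $K$. Der\'e \cite{Der} gave an independent proof of the contractable and semi-contractable cases for subfields of $\mathbf{C}$, also through maximal tori. We instead sum over the Galois conjugates of the eigenvalues of the generic derivation. An averaging of weights already occurs in \cite[Th.\ 2.7]{Cor1}; passing to the generic derivation is what makes the structure theory unnecessary.

\subsection{Systolic growth of nilpotent groups}

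Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$ and lower central series $(\g^i)_{i\ge1}$. Its volume growth, and the word growth of its lattices, are $\simeq r^\delta$, where $\delta=\sum_i i\dim(\g^i/\g^{i+1})$.

\begin{thm}[{\cite[Th.\ 1.8 and 6.5]{Cor1}}; see \S\ref{ssys}]\label{main}
Suppose $G\ne\{1\}$. Let $\Gamma$ be a lattice in $G$ and $\g_\Q$ the $\Q$-span of $\log\Gamma$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\g$ is Carnot over $\R$;
\item $\g_\Q$ is Carnot over $\Q$;
\item there are an injective endomorphism $\phi$ of $\Gamma$, an integer $m\ge2$ and $C\ge1$ such that, for all $n\in\N$, the lattice $\phi^n(\Gamma)$ of $G$ has covolume $m^{\delta n}\covol(\Gamma)$, and its systole and normal systole lie in $[C^{-1}m^n,Cm^n]$;
\item the four functions $\sigma_G$, $\sigma_G^\lhd$, $\sigma_\Gamma$, $\sigma_\Gamma^\lhd$ are all $\simeq r^\delta$;
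\item at least one of them is $\simeq r^\delta$;
\item $\liminf_{r\to\infty}\sigma_G(r)/r^\delta<\infty$; that is, $G$ has a sequence of lattices with systole $r_n\to\infty$ and covolume $O(r_n^\delta)$.
\end{enumerate}
\end{thm}

Since (i) does not mention $\Gamma$, each condition holds for one lattice if and only if it holds for all. Systolic growth is unchanged by passing to a finite index subgroup $\Gamma'$ (intersect subgroups with $\Gamma'$). So the theorem decides, for every finitely generated virtually nilpotent group, whether systolic growth and word growth are equivalent.

The difficulty lies in (vi)$\Rightarrow$(i). The proof in \cite[\S6.3]{Cor1} first bounds the covering radii of the lattices, and hence the lengths of their generators, through four geometric lemmas. It then takes a limit in the asymptotic cone, using Pansu's theorem \cite{Pan} and a refinement of it, and concludes in the space of marked groups. Cornulier later gave a simpler proof in \cite{Cor2} (see \S1.5 there), by replacing lattices with discrete cocompact subrings of $\g$ and renormalizing with dilations. That replacement rests on a comparison up to uniformly bounded index \cite[Lemma 4.1]{Cor2}, whose proof occupies an appendix.

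Our proof needs neither the covering radius bounds nor the subrings, and it uses no limit of metric spaces. After the same renormalization, we take the limit of the lattices as closed subsets of a vector space. Two observations then suffice.
\begin{itemize}
\item The bound on covolumes passes directly to the limit, which is therefore a lattice. For a fixed group this is Chabauty's argument \cite{Cha}, \cite[Ch.\ I]{Rag}. It is unaffected when the group law varies.
\item The limit lattice is finitely presented, so it maps to the approximating lattices, as in the last step of \cite{Cor1}. We never need these maps to be onto: their Malcev extensions are linear and close to the identity, hence invertible.
\end{itemize}
The whole argument is in \S\ref{geom}. It gives no rate for the divergence of $\sigma_G(r)/r^\delta$ in the non-Carnot case; for exact rates in various families, see \cite{Cor2,DN}.

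\subsection{Cohopfian properties of nilpotent groups}

\begin{thm}[{\cite[Th.\ 1.10, 1.11, 1.13 and 5.9]{Cor1}}; see \S\ref{scoh}]\label{cohopf}
Let $\Gamma$ be a lattice in $G$. Then
\begin{enumerate}[(a)]
\item $\Gamma$ is non-cohopfian if and only if $\g$ is semi-contractable;
\item $\Gamma$ is dis-cohopfian if and only if $\g$ is contractable;
\item $\Gamma$ is weakly dis-cohopfian if and only if $\cni^+(\g)=0$.
\end{enumerate}
The least Hirsch length of $\bigcap_n\phi^n(\Gamma)$, over injective endomorphisms $\phi$, is $u(\g)$.
\end{thm}

The version of (a) with $\g_\Q$ in place of $\g$ is due independently to Dekimpe and Der\'e \cite{DD}. The idea of grading by the norms of the eigenvalues of $\phi$ comes from their work and from \cite[\S5.1]{Cor1}. Here it shares a lemma with the proof of Theorem \ref{descent}.

\medskip\noindent{\bf Organization of the paper.}
Section \ref{sgrad} is algebraic and proves Theorem \ref{descent}. Section \ref{slat} recalls Malcev's theorems and constructs endomorphisms of lattices. Theorems \ref{cohopf} and \ref{main} are proved in Sections \ref{scoh} and \ref{ssys}. A reader who wants only Theorem \ref{main} can read Lemma \ref{carnot}, Section \ref{slat} and Section \ref{ssys}.

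\setcounter{tocdepth}{1}
\tableofcontents

\section{Gradings and extensions of scalars}\label{sgrad}

A grading is the same thing as a diagonalizable derivation with eigenvalues in $\N$, namely multiplication by $i$ on $\g_i$. We call such a derivation a {\em grading derivation}; its kernel is $\g_0$.

\subsection{Carnot algebras}

\begin{lem}[{\cite[Th.\ 3.15]{Cor1}}]\label{carnot}
A Lie algebra $\g$ over $K$ is Carnot if and only if $\g_L$ is Carnot over $L$.
\end{lem}
\begin{proof}
Either condition implies that $\g$ is nilpotent, say of class $c$. We claim that a nilpotent $\g$ is Carnot exactly when it has a derivation $D$ with $(D-1)\g\subset\g^2$.

If $\g_1$ generates $\g$, then $\g^i=\bigoplus_{j\ge i}\g_j$, and the grading derivation will do. Conversely, given $D$, the Leibniz rule shows by induction that $D$ acts as $i$ on $\g^i/\g^{i+1}$. So $(D-1)\cdots(D-c)=0$, and $D$ defines a grading with $\g=\g_1\oplus\g^2$. By nilpotency, $\g_1$ generates $\g$.

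The conditions on $D$ form a system of linear equations with coefficients in $K$. Such a system is solvable over $L$ if and only if it is solvable over $K$.
\end{proof}

\subsection{Gradings defined by eigenvalues}

\begin{lem}\label{eigen}
Let $X$ be a derivation (resp.\ an automorphism) of a Lie algebra $\g$ over $F$. Let $E$ be a splitting field of its characteristic polynomial, and $V_\lambda\subset\g_E$ its generalized eigenspaces. Let $w$ be a $\Gal(E/F)$-invariant function from the set of eigenvalues to $\N$. Assume that $w(\nu)=w(\lambda)+w(\mu)$ whenever three eigenvalues satisfy $\nu=\lambda+\mu$ (resp.\ $\nu=\lambda\mu$). Then $\g$ has a grading with $E\ot_F\g_i=\bigoplus_{w(\lambda)=i}V_\lambda$.
\end{lem}
\begin{proof}
The bracket $\g_E\ot\g_E\to\g_E$ intertwines $X\ot1+1\ot X$ (resp.\ $X\ot X$) with $X$. So it maps $V_\lambda\ot V_\mu$ into $V_{\lambda+\mu}$ (resp.\ $V_{\lambda\mu}$), and the stated sums form a grading of $\g_E$. They are Galois-stable, hence defined over $F$.
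\end{proof}

\subsection{The generic derivation}

\begin{prop}\label{generic}
Let $D$ be a grading derivation of $\g_L$. Then $u(\g)\le\dim\Ker(D)$, and $D$ vanishes on $\cni^+(\g)$.
\end{prop}
\begin{proof}
Let $X_1,\dots,X_p$ be a basis of the space of derivations of $\g$. Derivations are the solutions of a linear system over $K$, so $D=\sum a_iX_i$ with $a_i\in L$. Take indeterminates $t=(t_1,\dots,t_p)$, put $F=K(t)$, and consider the derivation $X=\sum t_iX_i$ of $\g_F$. Let $\lambda_1,\dots,\lambda_d$ be its eigenvalues, with multiplicity, in a splitting field $E$.

The ring $A=K[t][\lambda_1,\dots,\lambda_d]$ is Galois-stable and integral over $K[t]$. By integrality, the $K$-homomorphism $K[t]\to L$, $t_i\mapsto a_i$, extends to a ring homomorphism $f$ from $A$ to an algebraic closure of $L$. It sends the matrix of $X$ to that of $D$. So the $f(\lambda_j)$ are the eigenvalues of $D$, with multiplicity, and lie in $\N$. For $\lambda\in A$ set
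\[w(\lambda)=\sum_{\tau\in\Gal(E/F)}f(\tau\lambda).\]
This map is additive and Galois-invariant. Each $w(\lambda_j)$ is a sum of elements of $\N$, one of which is $f(\lambda_j)$. Therefore $w(\lambda_j)\in\N$, and
\begin{equation}\label{zero}
w(\lambda_j)=0\quad\Longrightarrow\quad f(\lambda_j)=0.
\end{equation}
Lemma \ref{eigen} gives a grading derivation $Y$ of $\g_F$, acting by $w(\lambda)$ on $V_\lambda$. By (\ref{zero}), $\dim\Ker(Y)\le\dim\Ker(D)$.

The entries of $Y$ are rational functions of $t$. As $K$ is infinite, they are all defined at a Zariski-dense set of points $b\in K^p$. The minimal and characteristic polynomials of $Y$ have integer coefficients. So each $Y(b)$ is a derivation of $\g$ annihilated by the first polynomial and having the second as characteristic polynomial. Thus $Y(b)$ is a grading derivation whose kernel has dimension $\dim\Ker(Y)$. This proves the first assertion.

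If $x\in\cni^+(\g)$, then $Y(b)x=0$ for all these $b$, so $Yx=0$. Hence
\[\prod_{j:\,w(\lambda_j)=0}(X-\lambda_j)\,x=0.\]
This identity has coefficients in $A$. Applying $f$ and (\ref{zero}), we see that a power of $D$ kills $x$. Since $D$ is diagonalizable, $Dx=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Gradings of $\g$ extend to $\g_L$, so $u(\g_L)\le u(\g)$ and $\cni^+(\g_L)\subset L\ot_K\cni^+(\g)$. Proposition \ref{generic} gives the reverse inequality and inclusion. Contractable means $u(\g)=0$, and semi-contractable means $u(\g)<\dim\g$. The Carnot case is Lemma \ref{carnot}.
\end{proof}

\section{Lattices in nilpotent Lie groups}\label{slat}

\subsection{Malcev's theorems}\label{malcev}

From now on we identify a simply connected nilpotent Lie group $G$ with its Lie algebra $\g$ by the exponential map. The product $x*y$ is then the Baker--Campbell--Hausdorff polynomial, the identity is $0$, and the inverse of $x$ is $-x$. Lebesgue measure is a bi-invariant Haar measure, and continuous homomorphisms are the same maps as Lie algebra homomorphisms. We use the following results of Malcev; see \cite[Ch.\ II]{Rag} and \cite[\S1.2 and Ch.\ 5]{CG}.

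\begin{enumerate}[(M1)]
\item For a discrete subgroup of $G$, the following are equivalent: it has finite covolume; it is cocompact; it spans the vector space $\g$.
\item The $\Q$-span $\g_\Q$ of a lattice $\Gamma$ is a rational form of the Lie algebra $\g$. It has a basis $e_1,\dots,e_d$ such that
\[(t_1,\dots,t_d)\longmapsto(t_1e_1)*\dots*(t_de_d)\]
is a bijection $\R^d\to\g$ taking $\Z^d$ onto $\Gamma$. This map and its inverse are polynomial with rational coefficients. The Hirsch length of $\Gamma$ is $d$.
\item A homomorphism from a lattice of $G$ to a simply connected nilpotent Lie group extends to a continuous homomorphism on $G$.
\end{enumerate}
By (M2), a lattice is a finitely generated nilpotent group, and so is finitely presented.

\subsection{Endomorphisms of lattices}

Given a decomposition of a vector space into subspaces indexed by $\N$, let $\Delta_t$ ($t>0$) be multiplication by $t^i$ on the $i$-th subspace. For a grading, $\Delta_t$ is an automorphism. The second part of the next lemma is \cite[Lemma 5.8]{Cor1}.

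\begin{lem}\label{stab}
Let $\Gamma$ be a lattice in $G$. Every $x\in\g_\Q$ has a positive integer multiple in $\Gamma$. For every grading of $\g_\Q$, there is an integer $m\ge2$ with $\Delta_m(\Gamma)\subset\Gamma$.
\end{lem}
\begin{proof}
Let $P$ be a polynomial with coefficients in $\g_\Q$ such that $P(0)\in\Gamma$. The coordinates of $P(t)$ given by (M2) are rational polynomials in $t$ with integer constant terms. So $P(N)\in\Gamma$ whenever $N$ is a common denominator of their coefficients. For the first assertion take $P(t)=tx$. For the second take $P(t)=\Delta_{1+t}(e_j)$, for each of the generators $e_j$ of $\Gamma$, and put $m=1+N$ with one $N$ serving for all $j$.
\end{proof}

\section{Cohopfian properties}\label{scoh}

Fix a lattice $\Gamma$ in $G$. If $\mk{h}$ is a subalgebra of $\g_\Q$, then $\Gamma\cap\mk{h}$ is a lattice in $\R\ot\mk{h}$, by Lemma \ref{stab} and (M1). An injective endomorphism $\phi$ of $\Gamma$ extends by (M3) to an endomorphism of $\g_\Q$. The extension, also written $\phi$, is an automorphism, because every line of $\g_\Q$ meets $\Gamma\smallsetminus\{0\}$.

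\begin{prop}\label{inter}
\begin{enumerate}[(1)]
\item For every grading $(\g_i)$ of $\g_\Q$, some injective endomorphism $\phi$ of $\Gamma$ satisfies $\bigcap_n\phi^n(\Gamma)=\Gamma\cap\g_0$.
\item For every injective endomorphism $\phi$ of $\Gamma$, some grading of $\g_\Q$ satisfies the same equality. Moreover $\phi(\Gamma\cap\mk{h})=\Gamma\cap\mk{h}$ for every $\phi$-stable subalgebra $\mk{h}\subset\g_0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take $\phi=\Delta_m$ from Lemma \ref{stab}; it fixes $\g_0$ pointwise. If $x\in\bigcap_n\phi^n(\Gamma)$, then $\phi^{-n}(x)$ is a convergent sequence in the discrete group $\Gamma$. So it is eventually constant, which forces $x\in\g_0$.

(2) By (M2), the coordinates of elements of $\Gamma$ in the basis $(e_j)$ have bounded denominators. So the additive span $M$ of $\Gamma$ is finitely generated. Since $\phi(M)\subset M$, the eigenvalues of $\phi$ are nonzero algebraic integers. Let $E$ be the number field they generate. Let $\omega:\Q^*\to\Z$ be the homomorphism sending every prime to $1$, and put $w=\omega\circ N_{E/\Q}$. This is a Galois-invariant homomorphism $E^*\to\Z$. On nonzero algebraic integers it is non-negative and vanishes exactly at the units. Lemma \ref{eigen} gives a grading in which $\g_0$ collects the eigenvalues that are units.

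On a $\phi$-stable subalgebra $\mk{h}\subset\g_0$, the determinant of $\phi$ is a rational unit, hence $\pm1$. So the lattices $\phi(\Gamma\cap\mk{h})\subset\Gamma\cap\mk{h}$ have equal covolumes and coincide. Taking $\mk{h}=\g_0$ shows that $I=\bigcap_n\phi^n(\Gamma)$ contains $\Gamma\cap\g_0$. Conversely, $\phi(I)=I$, so $\phi$ restricts to an automorphism of the additive span of $I$, a subgroup of $M$. Its eigenvalues there are units, whence $I\subset\g_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohopf}]
By Theorem \ref{descent} we may replace $\g$ by $\g_\Q$. The group $\Gamma\cap\g_0$ has Hirsch length $\dim\g_0$. It is trivial exactly when $\g_0=0$, and equals $\Gamma$ exactly when $\g_0=\g_\Q$. So Proposition \ref{inter} gives (a), (b) and the last assertion.

For (c), the subalgebra $\mk{c}=\cni^+(\g_\Q)$ is stable under all automorphisms and lies in every $\g_0$. By Proposition \ref{inter}(2), every subgroup of $\Gamma$ isomorphic to $\Gamma$ contains $\Gamma\cap\mk{c}$. So $\mk{c}=0$ if $\Gamma$ is weakly dis-cohopfian.

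Conversely, suppose $\mk{c}=0$. As in \cite[\S5.4]{Cor1}, list the nontrivial elements $\gamma_1,\gamma_2,\dots$ of $\Gamma_0=\Gamma$ and remove them one at a time. If $\Gamma_{n-1}\subset\Gamma$ is isomorphic to $\Gamma$, it is a lattice spanning $\g_\Q$. Choose a grading with $\gamma_n\notin\g_0$. Proposition \ref{inter}(1), applied to $\Gamma_{n-1}$, gives an isomorphic subgroup $\Gamma_n\subset\Gamma_{n-1}$ not containing $\gamma_n$. Then $\bigcap_n\Gamma_n$ is trivial.
\end{proof}

\section{Systolic growth and limits of lattices}\label{ssys}

\subsection{Dilations}\label{dilations}

Choose a complement $\mk{v}_i$ of $\g^{i+1}$ in $\g^i$, and a norm $\|\cdot\|$ on it. For $x=\sum x_i$ with $x_i\in\mk{v}_i$, put $\ell(x)=\max_i\|x_i\|^{1/i}$. The linear maps $\Delta_t$ attached to $\g=\bigoplus\mk{v}_i$ satisfy
\[\ell(\Delta_tx)=t\,\ell(x),\qquad\det\Delta_t=t^\delta.\]
Guivarc'h's estimate \cite{Gui} says that, for any such choices, there is $A\ge1$ with
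\begin{equation}\label{guiv}
|x|\le A\,\ell(x)+A\quad\text{and}\quad\ell(x)\le A|x|+A\qquad(x\in G).
\end{equation}
In particular the $r$-ball has volume $\simeq r^\delta$. This ball injects into $G/\Lambda$ if $\Lambda$ has systole $>2r$. Also, the word length of a lattice $\Gamma$ is comparable to the restriction of that of $G$, by cocompactness. Therefore
\begin{equation}\label{chain}
r^\delta\preceq\sigma_G\preceq\sigma_\Gamma\le\sigma_\Gamma^\lhd,\qquad\sigma_G\le\sigma_G^\lhd.
\end{equation}

\subsection{First part of the proof of Theorem \ref{main}}

The implication (i)$\Rightarrow$(ii) is Lemma \ref{carnot}, the implication (iv)$\Rightarrow$(v) is trivial, and (v)$\Rightarrow$(vi) follows from (\ref{chain}).

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Take for $\mk{v}_i$ the real spans of the components of a Carnot grading of $\g_\Q$. Then the $\Delta_t$ are automorphisms of $G$. By Lemma \ref{stab}, some $\phi=\Delta_m$ with $m\ge2$ maps $\Gamma$ into itself. This automorphism multiplies covolumes by $m^\delta$. It multiplies systoles and normal systoles, measured with $\ell$, by $m$.

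In view of (\ref{guiv}), it remains to check that the normal systole of $\Gamma$, measured with $\ell$, is positive. Write $G=Q*\Gamma$ with $Q$ compact. Every conjugate of a nontrivial element of $\Gamma$ has the form $q*\gamma*(-q)$ with $q\in Q$ and $\gamma\in\Gamma\smallsetminus\{0\}$. If a sequence of these tended to $0$, so would the corresponding elements $\gamma$, contradicting discreteness.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(iv)]
Given $r\ge1$, take the least $n$ with $m^n\ge Cr$. The subgroup $\phi^n(\Gamma)$ has normal systole $\ge r$ in $G$, and has index $m^{\delta n}\le(Cmr)^\delta$ in $\Gamma$. So all four functions are $\preceq r^\delta$. The lower bounds are (\ref{chain}).
\end{proof}

\subsection{The limit argument}\label{geom}

We are left with (vi)$\Rightarrow$(i). It follows from a general rigidity statement.

\begin{prop}\label{limit}
Let $V$ be a finite-dimensional real vector space with a Lebesgue measure. Let $[\cdot,\cdot]_n$ be nilpotent Lie brackets on $V$ converging to a bracket $[\cdot,\cdot]_\infty$, and let $G_n=(V,*_n)$ and $G_\infty=(V,*_\infty)$ be the corresponding groups. Suppose there are a constant $C$, an open set $U\ni0$ and lattices $\Lambda_n\subset G_n$ such that
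\[\Lambda_n\cap U=\{0\}\quad\text{and}\quad\covol(\Lambda_n)\le C\qquad\text{for all }n.\]
Then $G_n$ is isomorphic to $G_\infty$ for infinitely many $n$.
\end{prop}
\begin{proof}
All the brackets, and so also their limit, are nilpotent of class at most $\dim V$. The group laws are therefore given by one polynomial in the bracket and the two arguments. Hence
\begin{equation}\label{cont}
x_n\to x,\quad y_n\to y\qquad\Longrightarrow\qquad x_n*_ny_n\to x*_\infty y.
\end{equation}
The Euclidean distance functions to the sets $\Lambda_n$ are $1$-Lipschitz and vanish at $0$. After passing to a subsequence they converge, by the Arzel\`a--Ascoli theorem. Let $\Lambda$ be the zero set of the limit. Every point of $\Lambda$ is the limit of a sequence $x_n\in\Lambda_n$, and every cluster point of such a sequence lies in $\Lambda$. By (\ref{cont}), $\Lambda$ is a subgroup of $G_\infty$. It is discrete, since $\Lambda\cap U=\{0\}$.

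\smallskip
{\em Step 1: $\Lambda$ is a lattice in $G_\infty$.} Let $\Omega$ be a Borel set of representatives for $G_\infty/\Lambda$, and let $B\subset\Omega$ be compact. We claim that $B$ injects into $G_n/\Lambda_n$ for large $n$. Otherwise, for infinitely many $n$ there are $a_n,b_n\in B$ with
\[(-a_n)*_nb_n\in\Lambda_n\smallsetminus\{0\}\subset V\smallsetminus U.\]
A cluster point $(a,b)\in B\times B$ of $(a_n,b_n)$ then satisfies $(-a)*_\infty b\in\Lambda\smallsetminus U$. So $a$ and $b$ are distinct points of $\Omega$ in the same coset, which is absurd. The claim gives $\vol(B)\le C$. By inner regularity, $\vol(\Omega)\le C$.

\smallskip
{\em Step 2: lifting a presentation.} By (M1) and (M2), $\Lambda$ has a finite presentation whose generators $s_1,\dots,s_k$ span the vector space $V$. Choose $s_{i,n}\in\Lambda_n$ with $s_{i,n}\to s_i$. A relator, evaluated on $s_{1,n},\dots,s_{k,n}$ in $G_n$, gives an element of $\Lambda_n$. This element tends to $0$ by (\ref{cont}), so it lies in $U$, and hence equals $0$, for large $n$.

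There are finitely many relators. So for large $n$ the assignment $s_i\mapsto s_{i,n}$ defines a homomorphism $\Lambda\to G_n$. By (M3) it extends to a homomorphism $f_n:G_\infty\to G_n$, which is a linear map $V\to V$. Since $f_n(s_i)\to s_i$ and the $s_i$ span $V$, the maps $f_n$ tend to the identity. They are therefore isomorphisms for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (vi)$\Rightarrow$(i)]
By (vi) and (\ref{guiv}), there are numbers $t_n\to\infty$ and lattices $\Gamma_n\subset G$ such that $\ell\ge t_n$ on $\Gamma_n\smallsetminus\{0\}$ and $\covol(\Gamma_n)\le Ct_n^\delta$, for some constant $C$. On the vector space $\g$, define the rescaled brackets
\[[x,y]_n=\Delta_{t_n}^{-1}[\Delta_{t_n}x,\Delta_{t_n}y].\]
The map $\Delta_{t_n}^{-1}$ is an isomorphism from $G$ to the corresponding group $G_n$. It sends $\Gamma_n$ to a lattice $\Lambda_n$ of covolume $\le C$, which meets $U=\{\ell<1\}$ only at $0$.

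Let $\pi_k$ be the projection onto $\mk{v}_k$. For $x\in\mk{v}_i$ and $y\in\mk{v}_j$ we have $[x,y]\in\g^{i+j}$, so
\[[x,y]_n=\sum_{k\ge i+j}t_n^{\,i+j-k}\,\pi_k[x,y]\ \longrightarrow\ \pi_{i+j}[x,y]=:[x,y]_\infty.\]
The $\mk{v}_i$ form a grading for the limit bracket. From $\g^{i+1}=[\mk{v}_1,\mk{v}_i]+\g^{i+2}$ we get $[\mk{v}_1,\mk{v}_i]_\infty=\mk{v}_{i+1}$, so the limit Lie algebra is Carnot. By Proposition \ref{limit}, $G_\infty$ is isomorphic to some $G_n$, and hence to $G$. Thus $\g$ is Carnot.
\end{proof}

\end{document}
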